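\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Fare}{\mathrm{Fare}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Collecting Tolls in a Tree: Constant-Factor Approximations\\ for Uniform Budgets and Unique Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the tollbooth problem, a seller prices the edges of a tree, and each buyer pays for a fixed path if she can afford it. We study the case in which all buyers have the same budget, together with its discrete counterpart, \emph{unique coverage on trees}, which asks for a set of edges that meets as many of the paths as possible exactly once. The best known approximation ratio for both problems is $O(\log\log n)$ on $n$-vertex trees, due to Cygan, Grandoni, Leonardi, Pilipczuk and Sankowski (2012), and it has been open whether a constant ratio is achievable.

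We show that it is. We give deterministic polynomial-time algorithms with ratio $8$ for pricing and ratio $12$ for unique coverage, as well as ratio $16$ for unique coverage with edge costs. All three round a linear program over random partitions of the tree, using two thresholds in each part. When buyers demand subtrees with at most $k$ leaves, we obtain the ratio $O(\log k)$, which is optimal up to a constant factor unless P=NP. The same method yields a constant ratio for fare zone assignment on trees with a common zone budget.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The owner of a network usually sets prices for links, whereas its customers care about the prices of whole routes. Since routes overlap, a price that suits one customer may drive another away. This tension is present even when the network is a tree and all customers value their trips equally. In this paper, we determine up to a constant factor how well the optimal revenue can be approximated in that setting.

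\paragraph{A leading example.} A road operator (\emph{seller}) runs a tree-shaped highway system. Each driver (\emph{buyer}) has a fixed origin and destination, and switches to the train if the tolls on her route add up to more than the flat train fare (\emph{budget}). The operator wants the tolls on many routes to come close to this fare without exceeding it. If every booth has to charge the full fare, then the operator only decides where to place booths, and a driver pays precisely when she passes exactly one of them.

\paragraph{The model.} We are given a tree on $n$ vertices and a weighted collection of paths in it. In \emph{uniform tollbooth pricing}, we assign nonnegative prices to the edges. A path earns its total price if this total is at most $1$, and earns nothing otherwise. This is the equal-budget case of the tollbooth problem of Guruswami et al.~\cite{GHKKKM}. In \emph{unique coverage on trees}, we select a set of edges, and a path earns $1$ if it contains exactly one selected edge. This is the restriction to trees of the unique coverage problem of Demaine et al.~\cite{DFHS}. In both problems, the goal is to maximize the weighted sum of the earnings.

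\paragraph{The focus.} On general set systems, unique coverage has no constant-factor approximation unless P=NP~\cite{GL}. On trees, Cygan et al.~\cite{CGLPS} gave $O(\log\log n)$-approximations for both problems, which they call Uniform Tree Tollbooth and Unique Tree Coverage. To the best of our knowledge, this ratio has not been improved since, and no hardness beyond a constant factor is known. We address the question left by this gap: \textbf{Do uniform tollbooth pricing and unique coverage admit constant-factor approximations on trees?}

The following example exhibits two sources of difficulty.

\begin{example}
\label{ex:intro}
Consider two extreme shapes of the tree.
\begin{itemize}
\item Let the tree be a star, and let every path have two edges. View the edges of the star as the vertices of a graph and the paths as its edges. Unique coverage is then the max-cut problem, so it has no polynomial-time approximation scheme unless P=NP~\cite{Hastad}.
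\item Let the tree be a line with $2^{\ell}$ edges. For $j=0,\ldots,\ell$, split it into consecutive intervals of $2^j$ edges, and make each of them a path of weight $2^{j-\ell}$. The total weight is $\ell+1$. Under any prices, the maximal affordable intervals are disjoint. If such an interval has $2^j$ edges, then it and its subintervals together earn at most $\sum_{j'\le j}2^{j'-\ell}<2\cdot 2^{j-\ell}$. Hence, the revenue is less than $2$, and the total weight is too weak an upper bound to certify a constant ratio.
\end{itemize}
\end{example}

\paragraph{Overview of results.} Our two main results answer the question affirmatively. Uniform tollbooth pricing has an $8$-approximation that uses only the prices $0$ and $1/2$ (Theorem~\ref{thm:price}). Unique coverage on trees has a $12$-approximation, and this guarantee holds even against the optimal revenue from arbitrary prices (Theorem~\ref{thm:cover}). If edges have costs and the total cost is limited, we obtain the ratio $16$ (Proposition~\ref{pro:cost}). All our algorithms are deterministic.

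We then allow each buyer to demand a subtree with at most $k$ leaves, and we give an $O(\log k)$-approximation for both problems (Theorem~\ref{thm:general}). This ratio does not depend on the size of the tree or of the subtrees, and it is optimal up to a constant factor (Remark~\ref{rem:tight}). The same theorem gives a constant ratio for the fare zone assignment problem of Hoefer et al.~\cite{HKPPT} when the zone budgets are within a factor of $2$ of each other. We do not obtain a constant ratio for arbitrary budgets; there, our ratio is linear in the number of budget scales (Remark~\ref{rem:scales}).

\paragraph{Our methodology.} Root the tree and partition it at random into connected parts. Our linear program (LP) records a single statistic for each vertex, namely the distribution of the top vertex of its part. It rewards a path when, conditionally on this statistic at the top of the path, the path is \emph{both likely to be cut and likely to stay intact}. A deterministic partition therefore gets no reward. However, cutting the edges independently at rates given by the optimal prices gets half of the optimal revenue.

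For the rounding, we draw a new partition from the root downward, with the same marginals. Each part consists of the vertices whose LP value exceeds one random threshold, so that the branches of a path tend to stay in the part together. The borders between parts carry no tolls. Instead, we place tolls inside each part, where the LP value crosses a second, higher threshold. A path within a part meets at most two tolls. The requirement that the path be likely to be cut forces the LP value to drop along it, and this gives it a fair chance to meet a toll.

\subsection{Related Work}
\label{sub:related}
The work closest to ours is that of Cygan et al.~\cite{CGLPS}. They split an instance into $O(\log\log n)$ subproblems by decomposing the tree into paths, and they approximate each subproblem within a constant. Our algorithms treat all the paths in one LP. Khankhajeh~\cite{Khan} studies uniform-budget pricing and unique coverage on graphs and on geometric objects.

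For arbitrary budgets, Guruswami et al.~\cite{GHKKKM} proved that the tollbooth problem is APX-hard, and solved the case in which all paths share an endpoint. Elbassioni et al.~\cite{ERRS} gave an $O(\log n)$-approximation. Gamzu and Segev~\cite{GS} improved the ratio to $O(\log n/\log\log n)$, and Turko and Byrka~\cite{TB} extended this bound to cactus graphs. On a line, Grandoni and Rothvo{\ss}~\cite{GR} gave an approximation scheme. For fare zone assignment on trees with arbitrary zone budgets, Hoefer et al.~\cite{HKPPT} achieve the ratio $O(\log n/\log\log n)$.

Demaine et al.~\cite{DFHS} introduced unique coverage and its version with costs, and related it to uniform-budget pricing. Sampling at a random scale gives an $O(\log k)$-approximation when each set to be hit has at most $k$ elements~\cite{DFHS,GT}, and Guruswami and Lee~\cite{GL} proved a matching hardness result. We use this sampling in Section~\ref{sec:general}.

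Several other ingredients of our proofs are known. The polytope of tree partitions that we use goes back to B\'ar\'any, Edmonds and Wolsey~\cite{BEW}; see also Aghezzaf, Magnanti and Wolsey~\cite{AMW}. Top-down rounding that preserves marginals is familiar from Garg, Konjevod and Ravi~\cite{GKR}, and rounding with a shared threshold from Kleinberg and Tardos~\cite{KT}. Discarding a random half of the tolls is a standard step in pricing~\cite{BB,ERRS,HKPPT}. Our contribution is the objective of the LP and the rounding with two thresholds.

\subsection{Paper Outline}
Section~\ref{sec:prelim} defines the problems and fractional partitions. Section~\ref{sec:lp} introduces the LP and compares it with the optimal revenue. Section~\ref{sec:paths} proves the key Lemma~\ref{lem:key} and applies it to pricing (Subsection~\ref{sub:price}) and to unique coverage (Subsection~\ref{sub:cover}). Section~\ref{sec:general} treats subtrees and fare zones, and Section~\ref{sec:conclusion} lists open questions.

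\section{Preliminaries}
\label{sec:prelim}
Let $T=(V,E)$ be a tree on $n$ vertices, rooted at an arbitrary vertex $\rho$. We write $c\preceq v$ if $c$ lies on the path from $\rho$ to $v$, and $c\prec v$ if in addition $c\ne v$. For $v\ne\rho$, let $v^-$ be the parent of $v$, and let $e_v$ be the edge between them. The \emph{top} of a subtree is its vertex closest to $\rho$.

Each of finitely many buyers $i$ has a rational weight $w_i\ge0$ and a \emph{bundle} $R_i$. The bundle is a subtree of $T$ with at least one edge, and we identify it with its edge set. Its vertex set is $V(R_i)$ and its top is $a_i$. A \emph{tip} of $R_i$ is a vertex of $R_i$ with no child in $R_i$, and a \emph{leg} is the path from $a_i$ to a tip. The legs cover $R_i$, and every tip is a leaf of $R_i$. If $R_i$ is a path, then it has one or two legs, and they share no edge.

\paragraph{The objectives.} For a function $p$ on edges and $R\subseteq E$, write $p(R):=\sum_{e\in R}p(e)$. For prices $p:E\to\mathbb{R}_{\ge0}$ and for a set $F\subseteq E$, define
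\[
\Rev(p):=\sum_i w_i\,p(R_i)\,\I[p(R_i)\le1],\qquad \Cov(F):=\sum_i w_i\,\I[|F\cap R_i|=1].
\]
Denote the optimal values by $\Rev^*$ and $\Cov^*$. Since $\Cov(F)$ is the revenue of the indicator function of $F$, we have $\Cov^*\le\Rev^*$. Lowering a price that exceeds $1$ to $1$ affects only buyers who paid nothing, so we assume throughout that prices lie in $[0,1]$. An \emph{$\alpha$-approximation} is a deterministic polynomial-time algorithm that attains at least a $1/\alpha$ fraction of the optimum.

\paragraph{Derandomization.} Suppose that each edge joins $F$ independently with a given rational probability. The distribution of $|F\cap R_i|$ can be computed by multiplying generating polynomials, also after some of the choices have been fixed. Thus, for any objective that is a sum of given functions of the numbers $|F\cap R_i|$ and of a linear function of $F$, we can find in polynomial time a set whose value is at least the expectation. We do so by fixing the edges one at a time, which is the method of conditional expectations.

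\paragraph{Fractional partitions.} A \emph{fractional partition} is a nonnegative vector $y=(y_{c,v})_{c\preceq v}$ such that
\begin{equation}
\label{eq:partition}
\sum_{c\preceq v}y_{c,v}=1\quad\text{for all } v,\qquad\qquad y_{c,v}\le y_{c,v^-}\quad\text{for all } c\prec v.
\end{equation}
One should think of $y_{c,v}$ as the probability that $c$ is the top of the part containing $v$. We have $y_{\rho,\rho}=1$. Subtracting the equations for $v$ and $v^-$ gives
\begin{equation}
\label{eq:flow}
y_{v,v}=\sum_{c\prec v}\bigl(y_{c,v^-}-y_{c,v}\bigr)\qquad\text{for all } v\ne\rho.
\end{equation}

\begin{notation}
Given a fractional partition $y$, a buyer $i$ and a vertex $c\preceq a_i$, the \emph{floor} and the \emph{drop} of $R_i$ are
\[
h_{i,c}:=\min_{v\in V(R_i)}y_{c,v},\qquad d_{i,c}:=\sum_{e_v\in R_i}\bigl(y_{c,v^-}-y_{c,v}\bigr).
\]
By~(\ref{eq:partition}), the floor is attained at a tip.
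\end{notation}

\begin{lemma}
\label{lem:independent}
Delete each edge $e$ independently with probability $q(e)$, and let $y_{c,v}$ be the probability that $c$ is the top of the component containing $v$. Then $y$ is a fractional partition, with $y_{v,v}=q(e_v)$ for $v\neq\rho$ and $y_{c,v}=(1-q(e_v))\,y_{c,v^-}$ for $c\prec v$. Moreover, if $Q_i:=\prod_{e\in R_i}(1-q(e))$, then for all $c\preceq a_i$,
\[
h_{i,c}\ge Q_i\,y_{c,a_i}\qquad\text{and}\qquad d_{i,c}\ge(1-Q_i)\,y_{c,a_i}.
\]
\end{lemma}

\begin{proof}
The top of the component of $v$ is $v$ itself if $e_v$ is deleted, and otherwise it equals the top of the component of $v^-$. The latter is independent of the choice for $e_v$, which proves the first claim.

Let $B$ be the event that the component of $a_i$ has top $c$. It is independent of the edges of $R_i$. If $B$ occurs and no edge of $R_i$ is deleted, then all of $R_i$ lies in that component. This gives the bound on the floor. Next, $y_{c,v^-}-y_{c,v}$ is the probability that the component of $v^-$ has top $c$ and $e_v$ is deleted. If $B$ occurs and some edge of $R_i$ is deleted, then this event holds for a highest deleted edge $e_v\in R_i$. The union bound gives the bound on the drop.
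\end{proof}

\section{Warm-Up: An Upper Bound on the Optimal Revenue}
\label{sec:lp}
Consider the following program over fractional partitions $y$:
\begin{equation}
\label{lp:main}
\LP:=\max_y\ \sum_i w_i\sum_{c\preceq a_i}\min\{h_{i,c},\,d_{i,c}\}.
\end{equation}
Each summand is a minimum of at most $n+1$ linear functions of $y$. Introducing one variable per summand therefore turns~(\ref{lp:main}) into an LP of polynomial size, and a rational optimal solution can be found in polynomial time.

\begin{proposition}
\label{pro:upper}
For arbitrary bundles, $\LP\ge\Rev^*/2$.
\end{proposition}

\begin{proof}
Fix prices $p$, and apply Lemma~\ref{lem:independent} with $q(e):=1-2^{-p(e)}$. Consider a buyer with $P:=p(R_i)\le1$. Then $Q_i=2^{-P}\ge1/2\ge P/2$. Also $1-Q_i\ge P/2$, since the concave function $1-2^{-P}$ agrees with $P/2$ at $P=0$ and at $P=1$. Hence,
\[
\sum_{c\preceq a_i}\min\{h_{i,c},d_{i,c}\}\ge\frac P2\sum_{c\preceq a_i}y_{c,a_i}=\frac P2 .
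\]
The terms of the other buyers are nonnegative, so $\LP\ge\Rev(p)/2$.
\end{proof}

\section{The Case of Paths}
\label{sec:paths}
Fix a rational fractional partition $y$. For a vertex $c$ and a threshold $\theta\in(0,y_{c,c}]$, define the \emph{cluster}
\[
K(c,\theta):=\{v\succeq c:\ y_{c,v}\ge\theta\}.
\]
By~(\ref{eq:partition}), it is the vertex set of a subtree with top $c$. It \emph{contains} $R_i$, meaning that it contains $V(R_i)$, iff $c\preceq a_i$ and $\theta\le h_{i,c}$. A \emph{threshold partition} is a set $\Pi$ of pairs $(c,\theta)$ whose clusters partition $V$.

The key lemma lets us analyze each possible top $c$ separately. It holds for arbitrary bundles. Call $\gamma(c,\theta)$ a \emph{gain function} if, for each $c$, we can compute in polynomial time a subdivision of $(0,y_{c,c}]$ into intervals $(t_{j-1},t_j]$ on which $\gamma(c,\cdot)$ is constant, together with its values. These values may be negative.

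\begin{lemma}
\label{lem:key}
For every gain function $\gamma$, one can compute in polynomial time a threshold partition $\Pi$ with
\[
\sum_{(c,\theta)\in\Pi}\gamma(c,\theta)\ \ge\ \sum_{c\in V}\int_0^{y_{c,c}}\gamma(c,\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $\partial K$ be the set of vertices outside a cluster $K$ whose parent is in $K$. Thus, $v\in\partial K(c,\theta)$ iff $c\prec v$ and $y_{c,v}<\theta\le y_{c,v^-}$. By~(\ref{eq:flow}), every such $v$ has $y_{v,v}>0$.

Build a random threshold partition as follows. First, \emph{open} the root. Whenever a vertex $c$ is opened, draw $\theta_c$ uniformly from $(0,y_{c,c}]$, independently of the past. Add $(c,\theta_c)$ to $\Pi$, and open all the vertices of $\partial K(c,\theta_c)$.

We claim that each $v$ is opened with probability $y_{v,v}$. This holds for the root. A vertex $v\ne\rho$ is opened iff some $c\prec v$ is opened and has $\theta_c\in(y_{c,v},y_{c,v^-}]$. These events are disjoint for different $c$, since $v^-$ lies in only one cluster. By induction on the depth, the event for $c$ has probability $y_{c,v^-}-y_{c,v}$. The claim follows from~(\ref{eq:flow}). Consequently, the expected value of $\sum_{(c,\theta)\in\Pi}\gamma(c,\theta)$ equals the right-hand side of the lemma.

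To derandomize, refine the subdivision for $c$ by the points $y_{c,v}$, so that $K(c,\cdot)$ is also constant on each interval $(t_{j-1},t_j]$. For all $c$ with $y_{c,c}>0$, compute from the leaves upward
\[
W(c):=\max_j\Bigl\{\gamma(c,t_j)+\sum_{v\in\partial K(c,t_j)}W(v)\Bigr\}.
\]
By induction, $W(\rho)$ is at least the total gain of every outcome of the random process, so it is at least the expectation. Following the maximizers from the root yields a threshold partition of total gain $W(\rho)$.
\end{proof}

We now place tolls inside the clusters. For a constant $\lambda>1$, the \emph{marked} edges of $K(c,\theta)$ are
\[
M(c,\theta):=\bigl\{e_v:\ v\in K(c,\theta)\setminus\{c\},\ \ y_{c,v}<\lambda\theta\le y_{c,v^-}\bigr\}.
\]
Let $N_i(c,\theta):=|M(c,\theta)\cap R_i|$ if $K(c,\theta)$ contains $R_i$, and let $N_i(c,\theta):=0$ otherwise. The cluster and its marks are constant on the intervals $(t_{j-1},t_j]$ determined by the points $y_{c,v}$ and $y_{c,v}/\lambda$. The functions to which we apply Lemma~\ref{lem:key} in this section are therefore gain functions. Marked edges lie inside their clusters. Hence, in a threshold partition, a bundle contained in one cluster meets no marked edge of any other cluster.

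\begin{example}
Let $T$ be a line with $2\ell$ edges, rooted at its middle, and let one buyer demand all of it. Deleting each edge with probability $1/2$ defines a fractional partition in which $y_{\rho,v}=2^{-j}$ at depth $j$. The objective in~(\ref{lp:main}) credits the buyer with $2^{-\ell}$. The set of deleted edges covers her uniquely only with probability $2\ell\cdot4^{-\ell}$, which is far smaller. In contrast, take $\lambda=2$ and $\theta\in(2^{-\ell-1},2^{-\ell}]$, a window of length $2^{-\ell-1}$. Then $K(\rho,\theta)$ is the whole line, and precisely the last edge of each leg is marked.
\end{example}

Such a window exists for every path.

\begin{lemma}
\label{lem:window}
Let $R_i$ be a path, let $c\preceq a_i$, and write $h=h_{i,c}$ and $d=d_{i,c}$. Then $N_i(c,\theta)\le2$ for all $\theta$, and
\begin{align}
\int_0^{y_{c,c}}N_i(c,\theta)\,d\theta&\ \ge\ \min\Bigl\{\frac d\lambda,\ \Bigl(1-\frac1\lambda\Bigr)h\Bigr\},\label{eq:count}\\
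\int_0^{y_{c,c}}\I[N_i(c,\theta)\ge1]\,d\theta&\ \ge\ \min\Bigl\{\frac d{2\lambda},\ \Bigl(1-\frac1\lambda\Bigr)h\Bigr\}.\label{eq:hit}
\end{align}
\end{lemma}

\begin{proof}
Let $A:=y_{c,a_i}$. For $\theta\le h$, the cluster contains $R_i$. Since $y_{c,\cdot}$ is nonincreasing along a leg, the leg ending at a tip $t$ has one marked edge if $y_{c,t}<\lambda\theta\le A$, and none otherwise. This gives $N_i(c,\theta)\le2$. We distinguish two cases.
\begin{itemize}
\item Suppose that $A\le\lambda h$. The leg ending at $t$ is marked for all $\theta\in(y_{c,t}/\lambda,\,A/\lambda]$, and this interval lies in $(0,h]$. The lengths of these intervals add up to $\sum_t(A-y_{c,t})/\lambda=d/\lambda$, because the legs partition the edges of $R_i$. There are at most two legs, so one of the intervals has length at least $d/(2\lambda)$.
\item Suppose that $A>\lambda h$, and let $t$ be a tip with $y_{c,t}=h$. Every $\theta\in(h/\lambda,\,h]$ satisfies $y_{c,t}<\lambda\theta\le A$, so the leg ending at $t$ is marked. This interval has length $(1-1/\lambda)h$.
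\end{itemize}
In each case, both inequalities follow.
\end{proof}

\subsection{Uniform Tollbooth Pricing}
\label{sub:price}

\begin{theorem}
\label{thm:price}
Uniform tollbooth pricing on trees has an $8$-approximation that uses only the prices $0$ and $1/2$.
\end{theorem}

A path inside a cluster meets at most two marked edges, so its buyer can afford half of her budget on each of them.

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Let $y$ be an optimal solution of~(\ref{lp:main}), and take $\lambda=2$. Apply Lemma~\ref{lem:key} to
\[
\gamma(c,\theta):=\frac12\sum_i w_i\,N_i(c,\theta).
\]
Let $p$ assign the price $1/2$ to the marked edges of the clusters of the resulting partition $\Pi$, and the price $0$ to all other edges. If $R_i$ is contained in $K(c,\theta)$ for some $(c,\theta)\in\Pi$, then $p(R_i)=N_i(c,\theta)/2\le1$, and the buyer pays this amount. The remaining buyers contribute nonnegative revenue. By Lemma~\ref{lem:key}, Inequality~(\ref{eq:count}) and Proposition~\ref{pro:upper},
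\[
\Rev(p)\ \ge\sum_{(c,\theta)\in\Pi}\gamma(c,\theta)\ \ge\ \frac12\sum_i w_i\sum_{c\preceq a_i}\frac{\min\{h_{i,c},d_{i,c}\}}2\ =\ \frac{\LP}4\ \ge\ \frac{\Rev^*}8.\qedhere
\]
\end{proof}

\subsection{Unique Coverage}
\label{sub:cover}

\begin{theorem}
\label{thm:cover}
Unique coverage on trees has a $12$-approximation. Moreover, its output $F$ satisfies $\Cov(F)\ge\Rev^*/12$.
\end{theorem}

A path with two marked edges now earns nothing, so we keep a random half of the marks. A smaller value of $\lambda$ balances the two terms in~(\ref{eq:hit}).

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $y$ be an optimal solution of~(\ref{lp:main}), and take $\lambda=3/2$. The right-hand side of~(\ref{eq:hit}) then equals $\min\{h,d\}/3$. Apply Lemma~\ref{lem:key} to
\begin{equation}
\label{eq:gain}
\gamma(c,\theta):=\frac12\sum_i w_i\,\I[N_i(c,\theta)\ge1].
\end{equation}
Put each marked edge of the resulting partition $\Pi$ in $F$ independently with probability $1/2$. A path with one or two marked edges contains exactly one edge of $F$ with probability $1/2$. Therefore,
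\[
\E[\Cov(F)]\ \ge\sum_{(c,\theta)\in\Pi}\gamma(c,\theta)\ \ge\ \frac{\LP}6\ \ge\ \frac{\Rev^*}{12}\ \ge\ \frac{\Cov^*}{12}.
\]
The method of conditional expectations finds a set $F$ of at least this value.
\end{proof}

In the version with costs, every edge has a rational cost $\kappa(e)\ge0$, and the solution must satisfy $\kappa(F)\le C$ for a given $C>0$.

\begin{proposition}
\label{pro:cost}
Unique coverage on trees with edge costs has a $16$-approximation.
\end{proposition}

The random partition of Lemma~\ref{lem:key} marks $e_v$ with probability at most $y_{v,v}/\lambda$. One more linear constraint on $y$ thus controls the expected cost. The details appear in Appendix~\ref{app:cost}.

\section{Subtrees and Fare Zones}
\label{sec:general}
We now allow bundles that are subtrees with at most $k\ge2$ leaves, as well as a more general objective. In \emph{fare zone assignment}~\cite{HKPPT}, the set $F$ consists of the borders between zones. Each buyer has an integer \emph{zone budget} $u_i\ge0$, and there is a nondecreasing subadditive tariff $f:\mathbb{Z}_{\ge0}\to\mathbb{Q}_{\ge0}$ whose values $f(0),\ldots,f(n)$ are given. The goal is to maximize
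\[
\Fare_f(F):=\sum_i w_i\,f(|F\cap R_i|)\,\I[|F\cap R_i|\le u_i].
\]
Unique coverage is the case $f(j)=j$ and $u_i=1$.

\begin{theorem}
\label{thm:general}
Suppose that every bundle is a subtree with at most $k$ leaves. Then there is an $O(\log k)$-approximation for uniform tollbooth pricing and for unique coverage. The same holds for fare zone assignment if all zone budgets lie in $[u,2u]$ for some integer $u\ge1$. The implied constant is absolute.
\end{theorem}

With many legs, a single second threshold may mark all of them at once, and only for a very short window of thresholds. We therefore spread the marks fractionally over a range of levels, and then sample edges independently at a random scale. The sampling is analyzed by the following lemma, proved in Appendix~\ref{app:bernoulli}.

\begin{lemma}
\label{lem:bernoulli}
Let $g:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $g(0)=0$, and linear on $[0,1]$. Let $u\ge1$ be an integer, and let $X$ be a sum of independent Bernoulli variables with $\E[X]=\mu\le u/2$. Then $\E\bigl[g(X)\,\I[X\le u]\bigr]\ge g(\mu)/8$.
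\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We make no attempt to optimize the constants.

\paragraph{Step 1: A concave tariff.} For pricing and for unique coverage, set $g(t):=t$ and $u:=u_i:=1$. For fare zones, let $g$ be the least concave majorant on $[0,n]$ of the points $(0,0),(1,f(1)),\ldots,(n,f(n))$, extended as a constant beyond $n$. In both cases, $g$ is piecewise linear and satisfies the assumptions of Lemma~\ref{lem:bernoulli}. In particular, $g(\eta t)\ge\eta g(t)$ for $\eta\in[0,1]$.

For fare zones, we have $f(j)\le g(j)\le2f(j)$ whenever $1\le j\le n$. Indeed, subadditivity and monotonicity give $f(j')\le\lceil j'/j\rceil f(j)\le(1+j'/j)f(j)$ for all $j'\ge1$. So the affine function $t\mapsto(1+t/j)f(j)$ majorizes $g$ on $[0,n]$. It follows that every $F$ satisfies
\[
\tfrac12\Fare_g(F)\le\Fare_f(F)\le\Fare_g(F)+\Fare_f(\emptyset).
\]
Since we may return the better of $\emptyset$ and another set, it suffices to approximate $\Fare_g$. Define
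\[
Z:=\sup_{p\in[0,1]^E}\ \sum_i w_i\,g(p(R_i))\,\I[p(R_i)\le u_i].
\]
Then $Z\ge\max_F\Fare_g(F)$. For pricing, $Z=\Rev^*$, and $\Fare_g(F)$ is the revenue of the indicator function of $F$. All parts of the theorem will thus follow once we find $F$ with $\Fare_g(F)\ge Z/O(\log k)$.

\paragraph{Step 2: The linear program.} Write $g(t)=\min_j\{\alpha_j+\beta_jt\}$ using its linear pieces, where $\alpha_j,\beta_j\ge0$. Put
\[
\nu(h,d):=\min_j\bigl\{\alpha_jh+\beta_j\,u\min\{h,d\}\bigr\}.
\]
This function is concave and nondecreasing in $(h,d)$. It equals $h\,g(u\min\{h,d\}/h)$ for $h>0$, and it vanishes for $h=0$. Let $\LP_g$ be the maximum of $\sum_iw_i\sum_{c\preceq a_i}\nu(h_{i,c},d_{i,c})$ over the fractional partitions that also satisfy
\begin{equation}
\label{eq:hazard}
y_{c,v}\ge\Bigl(1-\frac1{4u}\Bigr)y_{c,v^-}\qquad\text{for all } c\prec v.
\end{equation}
Each summand is a minimum of polynomially many linear functions of $y$, so this is again an LP of polynomial size.

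We claim that $\LP_g\ge Z/8$. Given $p\in[0,1]^E$, apply Lemma~\ref{lem:independent} with $q(e):=p(e)/(4u)$. The resulting $y$ satisfies~(\ref{eq:hazard}). Consider a buyer with $P:=p(R_i)\le u_i\le2u$. Then $Q_i\ge1-P/(4u)\ge1/2$. Moreover, $1-Q_i$ is at least the probability that exactly one edge of $R_i$ is deleted, which is at least $Q_i\,q(R_i)\ge P/(8u)$. With $A:=y_{c,a_i}$, we get
\[
\nu(h_{i,c},d_{i,c})\ \ge\ \nu\Bigl(\frac A2,\frac{AP}{8u}\Bigr)\ =\ \frac A2\,g\Bigl(\frac P4\Bigr)\ \ge\ \frac A8\,g(P).
\]
Summing over $c\preceq a_i$ and over the buyers proves the claim. From now on, $y$ is an optimal solution of this LP.

\paragraph{Step 3: Fractional marks.} For a cluster $K=K(c,\theta)$, let $\hat\theta:=\min_{v\in K}y_{c,v}\ge\theta$. Define
\[
\psi(v):=\min\Bigl\{1,\frac{y_{c,v}}{4\hat\theta}\Bigr\}\quad(v\in K),\qquad \varphi_K(e_v):=\psi(v^-)-\psi(v)\ge0\quad(v\in K\setminus\{c\}).
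\]
These quantities depend on $\theta$ only through $K$. They have three properties.
\begin{enumerate}
\item[(i)] $\varphi_K(e_v)\le1/(4u)$. Indeed,~(\ref{eq:hazard}) implies $\psi(v)\ge(1-\frac1{4u})\psi(v^-)$, and $\psi\le1$.
\item[(ii)] If $K$ contains $R_i$, then $\varphi_K(R_i)\le k$. Indeed, the sum along each leg telescopes to at most $1$.
\item[(iii)] Let $c\preceq a_i$, $h=h_{i,c}$ and $d=d_{i,c}$. If $\theta\in(h/2,h]$, then $K$ contains $R_i$, and $\varphi_K(R_i)\ge\min\{h,d\}/(4h)$.
\end{enumerate}
To prove (iii), note that $h/2<\hat\theta\le h$. If $y_{c,a_i}\le2h$, then $\psi(v)=y_{c,v}/(4\hat\theta)$ on all of $R_i$, so $\varphi_K(R_i)=d/(4\hat\theta)\ge d/(4h)$. Otherwise, $\psi(a_i)\ge2h/(4\hat\theta)$, while a tip $t$ attaining the floor has $\psi(t)=h/(4\hat\theta)$. The leg ending at $t$ alone then contributes at least $h/(4\hat\theta)\ge1/4$.

\paragraph{Step 4: Choosing the clusters.} Apply Lemma~\ref{lem:key} to
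\[
\gamma(c,\theta):=\sum_{i:\ K(c,\theta)\text{ contains }R_i}w_i\,g\Bigl(\frac u4\min\bigl\{\varphi_{K(c,\theta)}(R_i),1\bigr\}\Bigr).
\]
By (iii), for $\theta\in(h/2,h]$ the term of buyer $i$ is at least
\[
w_i\,g\Bigl(\frac{u\min\{h,d\}}{16h}\Bigr)\ \ge\ \frac{w_i\,\nu(h,d)}{16h}.
\]
Its integral over $\theta$ is thus at least $w_i\,\nu(h,d)/32$. We obtain a threshold partition $\Pi$ of total gain at least $\LP_g/32\ge Z/256$.

\paragraph{Step 5: Sampling the edges.} Let $L:=\lceil\log_2k\rceil$, and draw $\ell$ uniformly from $\{0,\ldots,L\}$. For each cluster $K$ of $\Pi$, put each edge $e$ inside $K$ in $F$ independently with probability $u\,\varphi_K(e)/2^{\ell+1}$. By (i), this number is at most $1/8$.

Suppose that $K$ contains $R_i$, and let $\Phi:=\varphi_K(R_i)$. By (ii), with probability $1/(L+1)$ the scale $\ell$ is the least nonnegative integer with $\Phi\le2^\ell$. For that scale, the mean $\mu=u\Phi/2^{\ell+1}$ of $|F\cap R_i|$ satisfies
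\[
\frac u4\min\{\Phi,1\}\le\mu\le\frac u2 .
\]
Since $u_i\ge u$, Lemma~\ref{lem:bernoulli} shows that the buyer then contributes, in expectation, at least $1/8$ of her term in $\gamma$. Therefore,
\[
\E[\Fare_g(F)]\ \ge\ \frac1{8(L+1)}\sum_{(c,\theta)\in\Pi}\gamma(c,\theta)\ \ge\ \frac Z{2048\,(L+1)}.
\]
Trying every $\ell$ and using conditional expectations makes the algorithm deterministic.
\end{proof}

The dependence on $k$ cannot be improved, by the following result.

\begin{fact}[Guruswami and Lee~\cite{GL}]
\label{fact:hard}
There is an absolute constant $c_0>0$ such that the following holds for every sufficiently large fixed $k$. Given a family of sets of size at most $k$, it is NP-hard to approximate within a factor of $c_0\log k$ the largest number of these sets that one set can meet in exactly one element.
\end{fact}

\begin{remark}
\label{rem:tight}
Represent the elements by the edges of a star. A set of size at most $k$ becomes a subtree with at most $k$ leaves, so Fact~\ref{fact:hard} gives $\Omega(\log k)$-hardness for unique coverage and for fare zone assignment. It also does so for pricing. Given prices $p$, select each edge independently with probability $p(e)/2$. A bundle of price $P\le1$ is then met exactly once with probability at least $\frac P2(1-\frac P2)\ge\frac P4$. Hence, $\Cov^*\le\Rev^*\le4\,\Cov^*$.
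\end{remark}

\begin{remark}
\label{rem:scales}
Consider paths with arbitrary positive budgets that meet $\Lambda$ of the intervals $[2^j,2^{j+1})$, $j\in\mathbb{Z}$. Then the tollbooth problem has a $16\Lambda$-approximation. Some class of buyers, with budgets in $[B,2B)$, provides a $1/\Lambda$ fraction of the optimal revenue. Halving the optimal prices retains half of that amount even if their budgets are lowered to $B$. It remains to run the algorithm of Theorem~\ref{thm:price} on each class and return the best prices. In the same way, Theorem~\ref{thm:general} gives an $O(\log(2+\max_iu_i))$-approximation for fare zone assignment with paths; buyers with $u_i=0$ are served by $F=\emptyset$.
\end{remark}

\section{Conclusions and Future Work}
\label{sec:conclusion}
Uniform tollbooth pricing and unique coverage on trees admit constant-factor approximations. For subtrees with at most $k$ leaves, the best polynomial-time ratio for both problems is $\Theta(\log k)$, unless P=NP. The algorithms rest on an LP that rewards uncertainty about whether a bundle is cut, and on a rounding that converts this uncertainty into tolls inside the clusters.

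We do not know the optimal constants, and we do not claim that $8$ and $12$ are tight even for our LP. Our proofs use the uniqueness of routes in an essential way, so it is natural to ask whether a constant ratio persists when equal-budget buyers choose cheapest routes in a cactus or in a general graph. It would also be interesting to treat edges of limited capacity.

\appendix
\section{Proof of Proposition~\ref{pro:cost}}
\label{app:cost}
\begin{proof}
Let $F^*$ be an optimal set with $\kappa(F^*)\le C$. Add to~(\ref{lp:main}) the constraints
\[
\sum_{v\ne\rho}\kappa(e_v)\,y_{v,v}\le\frac C2,\qquad\qquad y_{v,v}=0\quad\text{whenever }\kappa(e_v)>C.
\]
Let $y$ be an optimal solution of the new LP, and write its value as $8\xi$. Apply Lemma~\ref{lem:independent} with $q=1/2$ on $F^*$ and $q=0$ elsewhere. This gives a feasible solution in which every uniquely covered buyer has $Q_i=1/2$. Hence, $8\xi\ge\Cov(F^*)/2$, and it suffices to find a feasible set of value at least $\xi$. We may assume that $\xi>0$.

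Take $\lambda=3/2$. The edge $e_v$ belongs to $M(c,\theta)$ only if $c\prec v$ and $\theta\in(y_{c,v}/\lambda,\,y_{c,v^-}/\lambda]$. By~(\ref{eq:flow}), no edge of cost greater than $C$ is ever marked, and
\[
\sum_c\int_0^{y_{c,c}}\kappa(M(c,\theta))\,d\theta\ \le\ \sum_{v\ne\rho}\kappa(e_v)\,\frac{y_{v,v}}\lambda\ \le\ \frac C3 .
\]
Let $\gamma$ be as in~(\ref{eq:gain}), and apply Lemma~\ref{lem:key} to $\gamma(c,\theta)-\xi\,\kappa(M(c,\theta))/C$. By~(\ref{eq:hit}), the resulting partition has total gain at least $8\xi/6-\xi/3=\xi$. Keeping each marked edge independently with probability $1/2$ gives a set $F$ with $\E[\Cov(F)-2\xi\,\kappa(F)/C]\ge\xi$. By conditional expectations, we find a set $F$ of marked edges with
\[
\Cov(F)\ \ge\ \xi\Bigl(1+\frac{2\kappa(F)}C\Bigr).
\]

Split $F$ into singletons, and keep merging two groups as long as their joint cost is at most $C$. In the end, every group is feasible, and at most one group costs $C/2$ or less. There are thus at most $1+2\kappa(F)/C$ groups. A buyer who is uniquely covered by $F$ is also uniquely covered by the group that contains her edge. So the values of the groups add up to at least $\Cov(F)$, and the best group has value at least $\xi\ge\Cov(F^*)/16$.
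\end{proof}

\section{Proof of Lemma~\ref{lem:bernoulli}}
\label{app:bernoulli}
\begin{proof}
Write $X=\sum_eX_e$, and assume that $\mu>0$. Let $b:=\lceil2\mu\rceil$, so that $1\le b\le u$. Since $g(t)/t$ is nonincreasing,
\[
g(X)\,\I[X\le u]\ \ge\ \frac{g(b)}b\,X\,\I[X\le b].
\]
By independence and Markov's inequality,
\[
\E\bigl[X\,\I[X\le b]\bigr]=\sum_e\Pr[X_e=1]\,\Pr[X-X_e\le b-1]\ \ge\ \mu\Bigl(1-\frac\mu b\Bigr)\ \ge\ \frac\mu2 .
\]
The expectation in the lemma is therefore at least $\mu\,g(b)/(2b)$. If $\mu\le1/2$, then $b=1$, and this bound equals $g(\mu)/2$ because $g$ is linear on $[0,1]$. If $\mu>1/2$, then $\mu\le b<4\mu$, and the bound is at least $g(\mu)/8$.
\end{proof}

\end{document}
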